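\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kar}{\mathfrak{R}}
\newcommand{\Ext}{\mathfrak{Ext}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\tri}[3]{#1\to #2\to #3\xrightarrow{+1}}
\renewcommand{\le}{\leqslant}
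\renewcommand{\ge}{\geqslant}

\title{Weights on Beilinson motives\\ from the localization triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent H\'ebert and Bondarko proved that Beilinson motives, over a scheme of finite type over an excellent base of dimension at most two, carry a weight structure in which regular proper schemes have weight zero. We give a short proof. Its two geometric points, orthogonality and generation, are both read off from the localization triangle of a closed subscheme of a smooth scheme. Absolute purity, $h$-descent, Galois alterations and $K$-theory with supports are not needed. We also show that, for non-constructible motives, uniqueness must be understood among the weight structures compatible with sums.
\end{abstract}

\tableofcontents

\section*{Introduction.}
\addcontentsline{toc}{section}{Introduction.}

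In \cite[thm.~3.3]{He}, H\'ebert carries the Chow weight structure of \cite{Bo1} over to the Beilinson motives of Cisinski--D\'eglise \cite{CD}. Two facts about the motives of regular proper $S$-schemes are at stake: they have no extensions of positive degree (orthogonality), and they generate. H\'ebert obtains the first from absolute purity, Galois alterations, $h$-descent and a motivic Chow lemma. The simplest proof of the theorem known to us is Bondarko's \cite[thm.~2.1.1]{Bo2}, written for projective $S$-schemes. It computes the groups in question through $K$-theory with supports and Soul\'e's $\gamma$-filtration on $K'$-theory. Both authors quote generation from \cite[15.2.3]{CD}, where it rests on Galois alterations and $h$-descent.

We deduce both facts from the triangle
\[
\tri{M_S(P-Z)}{M_S(P)}{f_!\Un_Z(d)[2d]},
\]
where $f:Z\to S$ is a closed subscheme of a smooth $S$-scheme $P$ of relative dimension $d$. When $P$ is an affine space it gives orthogonality, because coherent sheaves extend from open subsets. When $P$ is the projective line it shows that adjoining a root of a monic polynomial splits off the unit motive, because a line bundle is trivial away from the zeros of a section. Generation then needs only ordinary alterations, with no group action and no descent.

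The first part contains the formal construction of weight structures (theorem \ref{construction}), with its proof. The second lists what we borrow from the theory of motives. The third proves orthogonality (theorem \ref{key}), generation (proposition \ref{generation}) and the main result (theorem \ref{main}). The $w$-exactness of the six operations (theorem \ref{exactness}) follows in a few lines.

One clause of the original statement needs a correction. On the category of all motives we construct the same weight structure as \cite{He}, and prove it unique among those \emph{compatible with sums}, as in \cite{BS2}. This condition is absent from \cite[thm.~3.3.$(i)$]{He}. The appendix, on which nothing else depends, shows that uniqueness is false without it.

Several ideas below come from earlier work. The first part condenses arguments of Bondarko and Bondarko--Sosnilo \cite{Bo1,BS1,BS2}. The use of a smooth embedding for orthogonality is in \cite[lem.~1.1.4]{Bo2}. The translation of a weight bound into a vanishing and a surjectivity in $K$-theory appears, for $K$-motives, in the introduction of \cite{BL}. The induction in proposition \ref{generation} follows the pattern of \cite[prop.~2.2.27]{Ay}, and lemma \ref{root} adapts the construction of transfers by means of $\PP^1$ due to Bass--Tate and Morel \cite{BT,Mo}. Our contribution is to show that these elementary arguments suffice for the whole theorem.

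\medskip
\noindent\textbf{Notations and conventions.}

Subcategories are full and stable under isomorphisms. For classes $\cA$, $\cB$ of objects of a triangulated category, $\cA\perp\cB$ means that $\Hom(A,B)=0$ for all $A\in\cA$, $B\in\cB$. The class $\cA*\cB$ consists of the $M$ fitting in a distinguished triangle $\tri{A}{M}{B}$ with $A\in\cA$, $B\in\cB$; the operation $*$ is associative \cite[lem.~1.3.10]{BBD}. We call $\cA$ \emph{stable under extensions} if $0\in\cA$ and $\cA*\cA\subset\cA$, and write $\Ext(\cA)$ for the smallest such class containing $\cA$. The triangulated subcategory generated by $\cA$ is $\langle\cA\rangle=\Ext(\bigcup_{n\in\Z}\cA[n])$. The retracts, the finite sums and the small sums of objects of $\cA$ form the classes $\Kar(\cA)$, $\cA^\oplus$ and $\cA^\infty$.

We fix a noetherian excellent scheme $S_0$ with $\dim S_0\le2$. Outside the appendix, we work with $S_0$-schemes of finite type and separated morphisms between them.

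\section{Weight structures.}

\begin{definition}[{comp.\ \cite[def.~1.1.1]{Bo1}}]
A \emph{weight structure} $w$ on a triangulated category $\cC$ is a pair of classes $(\cC_{w\le0},\cC_{w\ge0})$, stable under retracts, whose shifts $\cC_{w\le n}=\cC_{w\le0}[n]$ and $\cC_{w\ge n}=\cC_{w\ge0}[n]$ satisfy
\[
\cC_{w\le-1}\subset\cC_{w\le0},\qquad \cC_{w\ge1}\subset\cC_{w\ge0},\qquad
\cC_{w\le0}\perp\cC_{w\ge1},\qquad \cC=\cC_{w\le0}*\cC_{w\ge1}.
\]
Its \emph{heart} is $\cC_{w=0}=\cC_{w\le0}\cap\cC_{w\ge0}$. It is \emph{compatible with sums} if $\cC_{w\ge0}$ is stable under small sums. A triangulated functor is \emph{left} (resp.\ \emph{right}) \emph{$w$-exact} if it preserves weights $\le0$ (resp.\ $\ge0$), and \emph{$w$-exact} if it is both.
\end{definition}

\begin{remark}[Strong orthogonality]\label{strong}
In a triangle $\tri{A}{M}{B}$, the object $M$ is a retract of $A$ if the second arrow is zero, and of $B$ if the first is. Hence each of $\cC_{w\le0}$ and $\cC_{w\ge1}$ is the full orthogonal of the other. In particular both are stable under extensions, and either one determines $w$.
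\end{remark}

For the rest of this part, $\cC$ has small sums and $\cH$ is a set of compact objects which \emph{generates} $\cC$: no proper triangulated subcategory stable under sums contains $\cH$. The subcategory of compact objects is then $\cC_c=\Kar\langle\cH\rangle$ \cite[lem.~2.2]{Ne1}.

\begin{lemma}\label{star}
Let $\cA$ and $\cB$ be stable under extensions, with $\cA\perp\cB[1]$.
\begin{description}
\item[$(i)$.] The class $\cA*\cB$ is stable under extensions.
\item[$(ii)$.] If $\cH[n]\subset\cA\cup\cB$ for all $n\in\Z$, then $\langle\cH\rangle\subset\cA*\cB$. If moreover $\cA$ and $\cB$ are stable under sums, then $\cC=\cA*\cB$.
\end{description}
\end{lemma}

\begin{proof}
Every triangle $\tri{B}{M}{A}$ with $A\in\cA$, $B\in\cB$ splits. So $\cB*\cA\subset\cA*\cB$, and
\[
\cA*\cB*\cA*\cB\subset\cA*\cA*\cB*\cB\subset\cA*\cB.
\]
The objects all of whose shifts lie in $\cA*\cB$ therefore form a triangulated subcategory. In case $(ii)$ it contains $\cH$, and it is stable under sums if $\cA$ and $\cB$ are.
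\end{proof}

\begin{theorem}[{Construction theorem; comp.\ \cite[cor.~2.1.2]{BS1}, \cite[thm.~2.2.1]{BS2}}]\label{construction}
Suppose that $\cH\perp\cH[i]$ for all $i>0$.
\begin{description}
\item[$(i)$.] Exactly one weight structure $W$ on $\cC$ is compatible with sums and has $\cH$ in its heart. This heart contains $\cH^\infty$, and
\begin{equation}\label{positive}
\cC_{W\ge0}=\{M\mid \cH\perp M[i]\text{ for all }i>0\}.
\end{equation}
\item[$(ii)$.] Exactly one weight structure $w$ on $\cC_c$ has $\cH$ in its heart. It is the restriction of $W$, and its heart is $\Kar(\cH^\oplus)$.
\end{description}
\end{theorem}

\begin{proof}
$(i)$. Define $\cC_{W\ge0}$ by \eqref{positive} and put $\cC_{W\le0}=\{M\mid M\perp\cC_{W\ge1}\}$. Both classes contain $\cH$ and are stable under retracts, extensions and sums (for sums in $\cC_{W\ge0}$, by compactness). They are stable under $[1]$ and $[-1]$ respectively. The remaining axiom $\cC=\cC_{W\le0}*\cC_{W\ge1}$ is lemma \ref{star}.

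Let $W'$ be compatible with sums, with $\cH$ in its heart. Then $\cC_{W'\ge1}\subset\cC_{W\ge1}$ by \eqref{positive}, so the lemma also gives $\cC=\cC_{W\le0}*\cC_{W'\ge1}$. By remark \ref{strong}, every object of $\cC_{W\ge1}$ is a retract of an object of $\cC_{W'\ge1}$. Thus $W'=W$.

$(ii)$. Put $\cA=\Ext(\bigcup_{n\le0}\cH[n])\subset\cC_{W\le0}$ and $\cB=\Ext(\bigcup_{n\ge1}\cH[n])\subset\cC_{W\ge1}$. We claim that
\begin{equation}\label{compact}
\cC_c=\cA*\Kar(\cB).
\end{equation}
Let $M$ be compact, and choose $M'$ with $M\oplus M'\in\langle\cH\rangle$. The endomorphism $0\oplus\mathrm{id}$ of $M\oplus M'$ has cone $M\oplus M[1]$. The map $(M\oplus M[1])[r]\to M\oplus M[r]$ which is the identity on $M[r]$ and zero elsewhere has cone $M\oplus M[r+2]$. Hence $M\oplus M[r]\in\langle\cH\rangle$ for every odd $r>0$. Take such an $r$ large enough that $(M\oplus M')[r]\in\cB$. Lemma \ref{star} provides a triangle
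\[
\tri{A}{M\oplus M[r]}{B},\qquad A\in\cA,\ B\in\cB.
\]
As $A\perp M[r]$, the cone of $A\to M$ is a direct summand of $B$. This proves \eqref{compact}.

By \eqref{compact}, $W$ restricts to $\cC_c$. In any weight structure on $\cC_c$ with $\cH$ in its heart, $\cA$ has weights $\le0$ and $\Kar(\cB)$ has weights $\ge1$. By \eqref{compact} and remark \ref{strong}, its objects of weights $\le0$ are then exactly those of $\Kar(\cA)$, whence uniqueness.

Finally, $\cH^\oplus$ is stable under extensions, since they split. By lemma \ref{star}.$(i)$ so is $\cA[-1]*\cH^\oplus$, which therefore contains $\cA$. An object $M$ of the heart is a retract of some $A\in\cA$; choose a triangle $\tri{A'}{A}{H}$ with $A'\in\cA[-1]$ and $H\in\cH^\oplus$. Since $A'\perp M$, the retraction $A\to M$ factors through $H$, so $M\in\Kar(\cH^\oplus)$. The opposite inclusion is clear.
\end{proof}

\section{Beilinson motives in six lessons.}

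We write $\DM(S)$ for the category of Beilinson motives over $S$ \cite[def.~14.2.1]{CD}. It is a $\Q$-linear closed symmetric monoidal triangulated category with small sums and unit $\Un_S$. We abbreviate
\[
M\{n\}=M(n)[2n],\qquad H^{b,a}(S)=\Hom_{\DM(S)}(\Un_S,\Un_S(a)[b]).
\]
Items 1, 3 and 4 below belong to the formalism of the six operations \cite[Introduction, A.5.1, and \S14.2]{CD}.

\begin{description}
\item[1.] A morphism $f$ gives adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$, compatible with composition and twists, with $f_!=f_*$ if $f$ is proper. The functor $f_!$ satisfies base change and the projection formula. If $f:V\to S$ is smooth, $f^*$ has a left adjoint $f_\sharp$, and $M_S(V)=f_\sharp\Un_V$ commutes with pull-back. For any $g:Y\to S$, adjunction thus gives, naturally in $V$,
\[
\Hom(M_S(V),g_*\Un_Y(a)[b])=H^{b,a}(V_Y),\qquad V_Y=V\times_SY.
\]
\item[2.] The $M_S(V)(n)$, for $V$ smooth over $S$ and $n\in\Z$, are compact and generate $\DM(S)$. The category $\DM_c(S)$ of constructible motives is that of compact objects \cite[\S\S14.2, 15.1]{CD}.
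\item[3.] (Localization.) A closed immersion $i:Z\to X$ with open complement $j:U\to X$ gives a triangle $\tri{j_!\Un_U}{\Un_X}{i_!\Un_Z}$, and $j_!=j_\sharp$.
\item[4.] (Relative purity.) If $f$ is smooth of relative dimension $d$, then $f_\sharp\simeq f_!\{d\}$.
\item[5.] (First Chern class.) There is a homomorphism $c_1:\mathrm{Pic}(V)\to H^{2,1}(V)$, natural in $V$. Up to sign, $c_1(\cO(1))$ is the projection of $M_S(\PP^1_S)=\Un_S\oplus\Un_S\{1\}$ onto $\Un_S\{1\}$ \cite[\S\S2.4, 14.1]{CD}.
\item[6.] For $V$ regular, $K_n(V)_\Q\simeq\bigoplus_{a\in\Z}H^{2a-n,a}(V)$, compatibly with pull-back \cite[\S14.1, cor.~14.2.14]{CD}. Now $K_n(V)=0$ for $n<0$. Moreover $K_0(V)\to K_0(V')$ is onto for $V'$ open in $V$, since these are the Grothendieck groups of coherent sheaves. Hence, for $b>2a$,
\[
H^{b,a}(V)=0\qquad\text{and}\qquad H^{b-1,a}(V)\to H^{b-1,a}(V')\ \text{ is onto}.
\]
\end{description}

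We also need a supply of regular schemes. By de Jong's theorem (\cite[cor.~5.15]{dJ}; see also \cite[thm.~1.2.5]{Te}), every integral $S_0$-scheme $X$ of finite type has a \emph{regular alteration}: a proper, surjective, generically finite morphism $X'\to X$ with $X'$ integral and regular.

\section{Weight structures and motives.}

We now check the hypotheses of theorem \ref{construction}. Item $i$ of the preceding list is quoted as $(rec.\ i)$.

For $f:X\to S$, put $h(X)=h_S(X)=f_!\Un_X$. Let $Z$ be closed in $X$. Applying $f_!$ to $(rec.\ 3)$ gives
\begin{equation}\label{cut}
\tri{h(X-Z)}{h(X)}{h(Z)}.
\end{equation}
In particular $h(X)=h(X_{\mathrm{red}})$. If $Z$ is closed in a smooth $S$-scheme $p:P\to S$ of relative dimension $d$, applying $p_\sharp$ instead gives, by $(rec.\ 4)$,
\begin{equation}\label{smooth}
\tri{M_S(P-Z)}{M_S(P)}{h(Z)\{d\}}.
\end{equation}

\begin{theorem}[{Orthogonality; comp.\ \cite[thm.~3.2]{He}}]\label{key}
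For every $S$-scheme $X$, the motive $h(X)$ is compact. If $g:Y\to S$ has regular source and $b>2a$, then
\[
\Hom(h(X),g_*\Un_Y(a)[b])=0.
\]
\end{theorem}

\begin{proof}
Both properties pass to extensions. Every non-empty $X$ has a non-empty open subscheme which is closed in an affine space over an open subscheme of $S$. By \eqref{cut} and noetherian induction, we may thus assume that $X$ is closed in a smooth $S$-scheme $P$ of relative dimension $d$. Put $V=P-X$. Then \eqref{smooth} shows that $h(X)$ is compact, and gives by $(rec.\ 1)$ an exact sequence
\[
H^{b-1,a}(P_Y)\to H^{b-1,a}(V_Y)\to\Hom(h(X)\{d\},g_*\Un_Y(a)[b])\to H^{b,a}(P_Y).
\]
The scheme $P_Y$ is smooth over $Y$, hence regular. By $(rec.\ 6)$ the first arrow is onto and the last group is zero, so the third group vanishes whenever $b>2a$. Twisting by $\{-d\}$ does not change $b-2a$.
\end{proof}

\begin{lemma}[Adjoining a root]\label{root}
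Let $U=\Spec R$ be an $S$-scheme, $F\in R[t]$ a monic polynomial of degree $e\ge1$, and $U'=\Spec R[t]/(F)$. Then $h(U)$ is a retract of $h(U')$.
\end{lemma}

\begin{proof}
It suffices to treat $S=U$ and then apply $(U\to S)_!$. As $F$ is monic, $U'$ is the zero scheme in $\PP^1_U$ of a section of $\cO(e)$. This bundle is trivial on $\PP^1_U-U'$, so the map
\[
c_1(\cO(e)):M_U(\PP^1_U)\to\Un_U\{1\}
\]
vanishes on $M_U(\PP^1_U-U')$. By \eqref{smooth} it factors through $h(U')\{1\}$. But it equals $e\cdot c_1(\cO(1))$, which has a section by $(rec.\ 5)$. So $\Un_U\{1\}$ is a retract of $h(U')\{1\}$.
\end{proof}

Consider the essentially small category
\[
\cH_S=\{h(X)\{n\}\mid n\in\Z,\ X\text{ regular and proper over }S\}.
\]
Let $\cN_S$ be the smallest class containing $\cH_S$ and stable under $[-1]$, extensions and retracts. Like $\cH_S$, it is stable under the twists $\{n\}$.

\begin{proposition}[Generation]\label{generation}
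For every $S$-scheme $X$, one has $h(X)\in\cN_S$.
\end{proposition}

\begin{proof}
Rotating \eqref{cut} gives, for $Z$ closed in any $T$,
\begin{equation}\label{open}
h(T),\,h(Z)\in\cN_S\ \Longrightarrow\ h(T-Z)\in\cN_S.
\end{equation}
Every $X$ is open in a proper $S$-scheme (Nagata's theorem, on which the definition of $f_!$ already rests). So we may assume $X$ proper over $S$, and reduced. We use induction on $\dim X$, starting from the empty scheme.

Let $X_1$ be an irreducible component of $X$, and $X'\to X_1$ a regular alteration. Let $U=\Spec R$ be a non-empty affine open subscheme of $X_1$ meeting no other component, and $U'$ its preimage in $X'$. The generic fibre of $U'\to U$ is a finite field extension, hence a tower of simple extensions. After inverting a non-zero element of $R$, this tower spreads out \cite[8.8.2]{EGA}: $U'$ is obtained from $U$ by successively adjoining roots of monic polynomials. By lemma \ref{root}, $h(U)$ is a retract of $h(U')$.

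Now $h(X')\in\cH_S$. The scheme $X'-U'$ is proper over $S$, and $\dim(X'-U')<\dim X'\le\dim X_1$ by the dimension inequality \cite[5.6.5]{EGA}. So $h(X'-U')\in\cN_S$ by induction. By \eqref{open} we get $h(U')\in\cN_S$, hence $h(U)\in\cN_S$.

The open sets $U$ so obtained, one for each component, are disjoint. The complement of their union is proper over $S$ and has smaller dimension than $X$. Induction and \eqref{cut} give $h(X)\in\cN_S$.
\end{proof}

\begin{theorem}[{comp.\ \cite[thm.~3.3]{He}}]\label{main}\leavevmode
\begin{description}
\item[$(i)$.] The category $\DM(S)$ has exactly one weight structure $W$ which is compatible with sums and whose heart contains $\cH_S^\infty$.
\item[$(ii)$.] The category $\DM_c(S)$ has exactly one weight structure $w$ whose heart contains $\cH_S$. This heart is $\Kar(\cH_S^\oplus)$.
\item[$(iii)$.] The structure $w$ is the restriction of $W$.
\end{description}
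\end{theorem}

\begin{proof}
For $g:Y\to S$ proper we have $h(Y)=g_*\Un_Y$. So theorem \ref{key} shows that the objects of $\cH_S$ are compact and that $\cH_S\perp\cH_S[i]$ for $i>0$.

A triangulated subcategory stable under sums is stable under retracts \cite[prop.~1.6.8]{Ne2}. If it contains $\cH_S$, it therefore contains $\cN_S$. By proposition \ref{generation} it contains $M_S(V)\{n\}=h(V)\{n+d\}$ for every $n$ and every smooth $V$ of relative dimension $d$. Thus $\cH_S$ generates $\DM(S)$ by $(rec.\ 2)$, and theorem \ref{construction} applies.
\end{proof}

\begin{remark}
Formula \eqref{positive} is the description of $\DM(S)_{W\ge0}$ given in \cite[rem.~3.5]{He}, so $W$ is the weight structure considered there.
\end{remark}

Proposition \ref{generation} also shows that every $h(X)\{n\}$ has weights $\le0$. This is all that the study of the six operations requires.

\begin{theorem}[{comp.\ \cite[thm.~3.7]{He}}]\label{exactness}
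Let $\alpha:S\to T$ be a morphism.
\begin{description}
\item[$(i)$.] The functors $\alpha^*$, $\alpha_!$ are left $w$-exact, and $\alpha_*$, $\alpha^!$ are right $w$-exact.
\item[$(ii)$.] If $\alpha$ is smooth, $\alpha_\sharp$ is left $w$-exact and $\alpha^*$ is $w$-exact.
\item[$(iii)$.] If $N$, $N'$, $P$ have weights $\le n$, $\le n'$, $\ge p$, then $N\otimes N'$ has weights $\le n+n'$ and $\underline{\Hom}(N,P)$ has weights $\ge p-n$.
\item[$(iv)$.] The twists $\{n\}$ are $w$-exact.
\item[$(v)$.] The unit $\Un_S$ has weights $\le0$, and lies in the heart if $S$ is regular.
\end{description}
The same statements hold for constructible motives.
\end{theorem}

\begin{proof}
Suppose that a triangulated left adjoint $L$ sends the generators $\cH$ of its source to weights $\le0$. Its right adjoint is then right $w$-exact by \eqref{positive}, so $L$ is left $w$-exact by remark \ref{strong}. This gives $(iv)$. It also gives $(i)$ and $(ii)$, because $\alpha^*h_T(X)=h_S(X\times_TS)$, $\alpha_!h_S(X)=h_T(X)$, and $\alpha_\sharp=\alpha_!\{d\}$ on each connected component of $S$.

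Since $h(X)\otimes h(X')=h(X\times_SX')$, the criterion applies to $H\otimes\bullet$ for $H\in\cH_S$. It therefore applies to $\bullet\otimes N$ for $N$ of weights $\le0$, and shifting gives $(iii)$. For $(v)$, note that $\Un_S=h(S)$. The constructible case follows by restriction, since the operations preserve constructible motives \cite[\S15.2]{CD}.
\end{proof}

\appendix
\section{Uniqueness and infinite sums.}

The unrestricted uniqueness in \cite[thm.~3.3.$(i)$]{He} relies on the assertion (\cite[\S2, item 8]{He}) that every motive is a retract of a finite extension of sums of compact motives. The following example contradicts both.

\begin{proposition}
Let $k$ be a purely transcendental extension of $\Q$ of degree $\aleph_\omega$, and $S=S_0=\Spec k$. There is a non-zero $E\in\DM(k)_{W\ge0}$ such that $E\perp P$ for every sum $P$ of compact objects. Consequently some weight structure $W'\ne W$ on $\DM(k)$ has $\cH_S^\infty$ in its heart.
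\end{proposition}

\begin{proof}
Write $k=\Q(t_i\mid i\in I)$ with $I=\coprod_{n\ge0}I_n$ and $|I_n|=\aleph_{n+1}$. For $J\subset I$ put $k_J=\Q(t_i\mid i\in J)$. We use continuity: $\DM_c$ turns filtered unions of fields into $2$-colimits \cite[\S4.3, prop.~14.3.1]{CD}. The unit $t_i$ defines a class in $H^{1,1}(k)$, that is, a map $\tau_i:\Un(-1)[-1]\to\Un$.

\begin{description}
\item[STEP 1: Construction of $E$.] Put $E_0=\Un$ and define $E_{n+1}$ by the triangle
\[
\bigoplus_{i\in I_n}E_n(-1)[-1]\xrightarrow{(\tau_i\otimes E_n)}E_n\to E_{n+1}\xrightarrow{+1}.
\]
Let $E$ be the homotopy colimit of the $E_n$. If $E_n$ has weights $\ge0$, then $E_n(-1)[-1]=E_n\{-1\}[1]$ has weights $\ge1$. So $E_{n+1}$ has weights $\ge0$, and $\Hom(\Un,E_n)\to\Hom(\Un,E_{n+1})$ is injective. Since $\Hom(C,E)=\varinjlim\Hom(C,E_n)$ for compact $C$, the motive $E$ is non-zero and has weights $\ge0$.

\item[STEP 2: A map $\varphi:E_n\to P$ is defined over a small field.] The motive $E_n$ comes from $k_{J_n}$, where $J_n=I_0\cup\dots\cup I_{n-1}$ has at most $\aleph_n$ elements. It is built there from compact objects by finitely many cones and sums of at most $\aleph_n$ terms.

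It follows that $\Hom(E_n,P)$ is the colimit of the $\Hom(E_n,P')$ over the subsums $P'$ of at most $\aleph_n$ terms. Replace $P$ by such a subsum through which $\varphi$ factors. By continuity, $P$ now comes from a sum of compact objects over some $k_J$, with $J\supset J_n$ and $|J|\le\aleph_n$. In turn, $\Hom_k(E_n,P)$ is the colimit of the $\Hom_{k_{J'}}(E_n,P)$ over the $J'\supset J$ with $|J'|\le\aleph_n$.

Indeed, both colimit formulas hold, with all shifts, for a compact source. They pass to cones by the five lemma. They pass to sums of at most $\aleph_n$ terms, because $\aleph_{n+1}$-filtered colimits commute with products of that size.

Since $|I_n|>\aleph_n$, there is therefore an $i\in I_n$ such that $\varphi=\pi^*\psi$, where $\pi:\Spec k\to\Spec k_{I-\{i\}}$ and the target $Q$ of $\psi$ is a sum of compact objects.

\item[STEP 3: If $\varphi$ extends to $E_{n+1}$, it is zero.] In this case $\tau_i\otimes\varphi=0$. Compact motives over a field of characteristic zero are dualizable, and $\pi_*$ commutes with sums because $\pi^*$ preserves compactness. Hence $\pi_*\pi^*Q=\pi_*\Un\otimes Q$. By adjunction we get $\tau'\otimes\psi=0$, where $\tau':\Un(-1)[-1]\to\pi_*\Un$ corresponds to $\tau_i$. Up to sign, the residue $\pi_*\Un\to\Un(-1)[-1]$ at $t_i=0$ is a retraction of $\tau'$, as $t_i$ has valuation $1$. So $\psi=0$.

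All the maps $\Hom(E_{n+1},P[m])\to\Hom(E_n,P[m])$ are thus zero. The triangle $\tri{\bigoplus E_n}{\bigoplus E_n}{E}$ then gives $E\perp P$.

\item[STEP 4: Conclusion.] For any set $\cG$ of objects of a presentable stable $\infty$-category, the $M$ such that $\cG\perp M[i]$ for all $i>0$ are the objects of weights $\ge0$ of a weight structure \cite[\S6]{NP}. Let $W'$ be the one attached to $\cG=\cH_S\cup\{E[1]\}$ in $\DM(k)$. The objects of $\cH_S^\infty$ have $W'$-weights $\ge0$ by theorem \ref{main} and step 3, and $W'$-weights $\le0$ by remark \ref{strong}. But $E$ does not have $W'$-weights $\ge0$, since $\Hom(E[1],E[1])\ne0$.\qedhere
\end{description}
\end{proof}

\end{document}
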